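\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\p}{\mathsf{p}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[An elementary proof of the Hessenberg filtration theorem]{An elementary proof of the filtration theorem for the cohomology rings of regular nilpotent Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $h$ be a Hessenberg function on $\{1,\ldots,n\}$. Harada, Horiguchi, Murai, Precup, and Tymoczko filtered the cohomology ring of the regular nilpotent Hessenberg variety of $h$, and identified the successive quotients with rings attached to Hessenberg functions on $\{1,\ldots,n-1\}$. We give a short proof of their theorem which starts from the defining polynomials of these rings and uses only divisibility of polynomials and a dimension count. It needs no regular sequences, Poincar\'e duality, or hyperplane arrangements, and it does not assume that the rings are finite-dimensional. The regularity of the defining relations, which is the main input to the original proof, becomes a consequence.
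\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A Hessenberg variety consists of the complete flags in $\C^n$ that a given matrix moves by no more than a prescribed amount. The study of these varieties goes back to De Mari, Procesi, and Shayman \cite{DPS}. For a regular nilpotent matrix $\mathsf{N}$ and a Hessenberg function $h$, H.~Abe, Harada, Horiguchi, and Masuda \cite{AHHM} presented the rational cohomology ring $H^*(\Hess(\mathsf{N},h))$ as the quotient of $\Q[x_1,\ldots,x_n]$ by $n$ explicit polynomials $f_1,\ldots,f_n$.

The subject of this note is the main theorem of Harada, Horiguchi, Murai, Precup, and Tymoczko \cite{HHMPT}, stated in full as Theorem~\ref{theorem: main} below. They introduced companions $g_1,\ldots,g_n$ of the $f_j$, and the rings $\A_s^h$ with relations $g_1,\ldots,g_{s-1},f_s,\ldots,f_n$. Their theorem amounts to short exact sequences
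\[
0 \to \A_{s+1}^h \xrightarrow{\times x_s} \A_s^h \to \A_{r_s}^{h^{(s)}} \to 0,
\]
in which the last ring is a ring of the same kind in $n-1$ variables. Together these sequences filter $\A_1^h \cong H^*(\Hess(\mathsf{N},h))$.

We know of two earlier routes to this result. The proof in \cite{HHMPT} imports from \cite[Lemma~6.8]{AHHM} the fact that $f_1,\ldots,f_n$ is a regular sequence. It transfers regularity to the relations of each $\A_s^h$, using recursions for two doubly indexed families of polynomials, and then obtains injectivity by cancelling a non-zero-divisor. (The same cancellation is used in \cite{EHNT} to construct bases from products of roots.) The second route is due to Angarone, Commins, Karn, Murai, and Rhoades \cite[Lemma~7.1]{ACKMR}, who build on \cite{AHMMS}. They obtain exact sequences for the Solomon--Terao algebras of southwest arrangements, a larger class of rings which contains the $\A_s^h$ once the order of the variables is reversed. Their method relies on freeness of these arrangements, an exact sequence of derivation modules, and Poincar\'e duality for complete intersections.

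Our proof needs no advance knowledge of the structure of the rings. The three rings above are the quotients of a single ring by $g_s$, by $x_sg_s$, and by $x_s$. The sequence is therefore right exact, and by induction $\dim \A_s^h$ is \emph{at most} the product of the degrees of its relations. But any quotient of $\Q[x_1,\ldots,x_n]$ by $n$ homogeneous polynomials has dimension \emph{at least} the product of their degrees. This leaves no room for a kernel. The whole argument consists of three short lemmas and this count, and it quotes no outside result. The presentation from \cite{AHHM} serves only to interpret $\A_1^h$ as a cohomology ring.

Several ingredients come from earlier work. The congruence between $f_s$ and $x_sg_s$, and the substitution $x_s=0$, are due to \cite[Lemmas~4.1--4.3 and Proposition~5.1]{HHMPT}. We prove the congruence by a divisibility argument which replaces the recursions, and we need only a part of the substitution. The lower bound is a weak form of B\'ezout's theorem, and our proof of it is a numerical version of a standard Hilbert series estimate (cf.\ \cite[Section~3]{Stanley}). Matching a recursive upper bound with an independent lower bound is how Garsia and Procesi \cite{GP} treat the cohomology of Springer fibers. Rhoades and Wilson \cite[Section~5]{RW} prove injectivity in a related right exact sequence by adding dimensions, which in their setting are known beforehand. What is new here, to our knowledge, is that the general lower bound suffices to establish the dimensions and the injectivity in one induction.

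Section~\ref{section: basis}, which is not part of the proof, recovers the monomial basis, the Poincar\'e polynomial, and the regularity of the relations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $[n]=\{1,\ldots,n\}$. A \textbf{Hessenberg function} is a nondecreasing function $h:[n]\to[n]$ with $h(j)\geq j$ for all $j$. To start an induction we also allow $n=0$, with $h$ the empty function. Empty products equal $1$ and empty sums equal $0$.

Let $\R=\Q[x_1,\ldots,x_n]$, graded by $\deg x_i=1$, and let $z$ be a further variable. For $j\in[n]$ put
\begin{equation}\label{eq: def P f g}
P_j(z):=\prod_{\ell=j+1}^{h(j)}(z-x_\ell)\in\R[z], \qquad
g_j:=\sum_{k=1}^j P_j(x_k), \qquad
f_j:=\sum_{k=1}^j x_kP_j(x_k).
\end{equation}
In the notation of \cite{HHMPT}, $g_j=g_{h(j),j}$ and $f_j=f_{h(j),j}$. These polynomials are homogeneous of degrees $h(j)-j$ and $h(j)-j+1$ respectively. For $1\leq s\leq n+1$ define
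\begin{equation}\label{eq: def A}
\A_s^h:=\R/\langle g_1,\ldots,g_{s-1},f_s,\ldots,f_n\rangle ,
\end{equation}
and denote the product of the degrees of these $n$ relations by
\begin{equation}\label{eq: def D}
D_s^h:=\prod_{j=1}^{s-1}(h(j)-j)\prod_{j=s}^n(h(j)-j+1).
\end{equation}
When $h(j)=j$, the polynomial $g_j$ is the nonzero constant $j$. Hence
\begin{equation}\label{eq: zero ring}
\A_{j+1}^h=0 \quad\text{and}\quad D_{j+1}^h=0 \qquad \text{if } h(j)=j.
\end{equation}

Let $\mathsf{N}$ be a nilpotent $n\times n$ complex matrix with a single Jordan block. The \textbf{regular nilpotent Hessenberg variety} $\Hess(\mathsf{N},h)$ is the variety of complete flags $V_1\subset\cdots\subset V_n=\C^n$ such that $\mathsf{N}V_j\subset V_{h(j)}$ for all $j$. The following result gives the rings above their geometric meaning. None of our arguments depends on it.

\begin{theorem}[{\cite[Theorem~A]{AHHM}}]\label{theorem: cohomology}
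For $n\geq 1$ there is an isomorphism of $\Q$-algebras $\A_1^h\cong H^*(\Hess(\mathsf{N},h);\Q)$ which doubles degrees.
\end{theorem}

We need one general fact about polynomial rings. The dimension in its statement may be infinite.

\begin{lemma}\label{lemma: lower bound}
If $u_1,\ldots,u_n\in\R$ are homogeneous of degrees $d_1,\ldots,d_n\geq 0$, then
\[
\dim \R/\langle u_1,\ldots,u_n\rangle\geq d_1\cdots d_n.
\]
\end{lemma}

\begin{proof}
Fix a real number $t$ with $0<t<1$. For a graded quotient $B$ of $\R$, the Hilbert series $F(B,t):=\sum_k(\dim B_k)t^k$ converges, since it is dominated by $F(\R,t)=(1-t)^{-n}$. If $u$ is homogeneous of degree $d$, then $(B/uB)_k=B_k/uB_{k-d}$ has dimension at least $\dim B_k-\dim B_{k-d}$, so
\[
F(B/uB,t)\geq(1-t^d)\,F(B,t).
\]
The numbers $1-t^{d_j}$ are nonnegative, so we may apply this to $u_1,\ldots,u_n$ in turn. For $B=\R/\langle u_1,\ldots,u_n\rangle$ we get
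\[
\dim B\geq F(B,t)\geq\prod_{j=1}^n\frac{1-t^{d_j}}{1-t}.
\]
Now let $t\to 1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the main theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $n\geq 1$ and $s\in[n]$. Following \cite{HHMPT}, set
\[
\p(h):=\min\{j\mid h(j)=j\}, \qquad r_s:=\min\{j\mid h(j)\geq s\}.
\]
Since $h(s)\geq s$, we have $r_s\leq s$. Define $h^{(s)}:[n-1]\to[n-1]$ by
\begin{equation}\label{eq: def hs}
h^{(s)}(j):=\begin{cases}
h(j) & \text{if } j<r_s,\\
h(j)-1 & \text{if } r_s\leq j<s,\\
h(j+1)-1 & \text{if } s\leq j\leq n-1.
\end{cases}
\end{equation}
In words, we omit the $s$-th entry of the list $(h(1),\ldots,h(n))$ and lower by one each remaining entry that is at least $s$. The new list is nondecreasing, and $h^{(s)}(j)\geq j$ in each of the three cases. So $h^{(s)}$ is a Hessenberg function.

We write the rings attached to $h^{(s)}$ as quotients of $\R'=\Q[y_1,\ldots,y_{n-1}]$. Let $\varphi:\R\to\R'$ be the substitution
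\[
(x_1,\ldots,x_n)\mapsto(y_1,\ldots,y_{s-1},0,y_s,\ldots,y_{n-1}).
\]
It is a surjective homomorphism of graded rings with kernel $\langle x_s\rangle$.

The following is \cite[Theorem~3.6]{HHMPT}, with the dimension formula included for the sake of the induction.

\begin{theorem}\label{theorem: main}
Let $n\geq 1$, let $h:[n]\to[n]$ be a Hessenberg function, and let $s\in[n]$. Then $\dim\A_s^h=D_s^h$, and multiplication by $x_s$ and the substitution $\varphi$ induce an exact sequence
\begin{equation}\label{eq: exact}
0\to\A_{s+1}^h\xrightarrow{\times x_s}\A_s^h\xrightarrow{\ \varphi\ }\A_{r_s}^{h^{(s)}}\to 0.
\end{equation}
Consequently, with $p=\p(h)$, the injective maps
\[
0\to\A_p^h\xrightarrow{\times x_{p-1}}\A_{p-1}^h\xrightarrow{\times x_{p-2}}\cdots\xrightarrow{\times x_2}\A_2^h\xrightarrow{\times x_1}\A_1^h
\]
form a filtration of $\A_1^h\cong H^*(\Hess(\mathsf{N},h);\Q)$, and there are isomorphisms of graded rings
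\[
\A_s^h/x_s\A_{s+1}^h\cong\A_{r_s}^{h^{(s)}} \quad (1\leq s\leq p), \qquad\qquad \A_p^h\cong\A_{r_p}^{h^{(p)}}.
\]
Here $x_s\A_{s+1}^h$ denotes the image of $\A_{s+1}^h$ in $\A_s^h$.
\end{theorem}

For $s>\p(h)$ all three rings in \eqref{eq: exact} are zero. We allow these values of $s$ so that the induction does not have to keep track of $\p(h)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of main theorem, part 1: three quotients of one ring}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section shows that \eqref{eq: exact} is well defined and right exact. The first lemma lets us replace the relation $f_s$ by $x_sg_s$.

\begin{lemma}\label{lemma: congruence}
For all $j\in[n]$ and $q(z)\in\R[z]$,
\[
\sum_{k=1}^j q(x_k)P_j(x_k)\equiv q(x_j)\,g_j \mod \langle g_1,\ldots,g_{j-1}\rangle.
\]
In particular, taking $q(z)=z$ gives $f_j\equiv x_jg_j$ modulo $\langle g_1,\ldots,g_{j-1}\rangle$.
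\end{lemma}

\begin{proof}
We use induction on $j$. For $j=1$ the two sides are equal. Let $j>1$. The polynomial $z-x_j$ divides $q(z)-q(x_j)$, and $P_{j-1}(z)$ divides $(z-x_j)P_j(z)$ because $h(j-1)\leq h(j)$. Hence
\[
\bigl(q(z)-q(x_j)\bigr)P_j(z)=\tilde q(z)P_{j-1}(z)
\]
for some $\tilde q(z)\in\R[z]$. The difference of the two sides in the lemma is therefore
\[
\sum_{k=1}^{j-1}\bigl(q(x_k)-q(x_j)\bigr)P_j(x_k)=\sum_{k=1}^{j-1}\tilde q(x_k)P_{j-1}(x_k),
\]
which lies in $\langle g_1,\ldots,g_{j-1}\rangle$ by the statement for $j-1$.
\end{proof}

The second lemma describes the effect of $\varphi$ on the other $n-1$ relations. Fix $s\in[n]$, and let $P'_j$, $g'_j$, $f'_j$ be the polynomials \eqref{eq: def P f g} for $h^{(s)}$, in the variables $y_1,\ldots,y_{n-1}$.

\begin{lemma}\label{lemma: substitution}
The map $\varphi$ sends the list $g_1,\ldots,g_{s-1},f_{s+1},\ldots,f_n$, term by term, to the list $g'_1,\ldots,g'_{r_s-1},f'_{r_s},\ldots,f'_{n-1}$ of relations of $\A_{r_s}^{h^{(s)}}$.
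\end{lemma}

\begin{proof}
The factor $z-x_s$ occurs in $P_j$ exactly when $j<s\leq h(j)$, that is, when $r_s\leq j<s$. Applying $\varphi$ to coefficients turns this factor into $z$ and renames the variables in the other factors. By \eqref{eq: def hs},
\[
\begin{array}{lll}
\varphi(P_j)=P'_j, & \text{so}\quad \varphi(g_j)=g'_j, & \text{if } j<r_s;\\[3pt]
\varphi(P_j)=zP'_j, & \text{so}\quad \varphi(g_j)=f'_j, & \text{if } r_s\leq j<s;\\[3pt]
\varphi(P_j)=P'_{j-1}, & \text{so}\quad \varphi(f_j)=f'_{j-1}, & \text{if } j>s.
\end{array}
\]
In the last line, the summand $x_sP_j(x_s)$ of $f_j$ goes to $0$, and the other summands go to those of $f'_{j-1}$.
\end{proof}

\begin{proposition}\label{prop: right exact}
For $s\in[n]$, the sequence
$\A_{s+1}^h\xrightarrow{\times x_s}\A_s^h\xrightarrow{\ \varphi\ }\A_{r_s}^{h^{(s)}}\to 0$
is well defined and exact.
\end{proposition}

\begin{proof}
Put $S:=\R/\langle g_1,\ldots,g_{s-1},f_{s+1},\ldots,f_n\rangle$. By \eqref{eq: def A}, Lemma~\ref{lemma: congruence}, and Lemma~\ref{lemma: substitution} respectively,
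\[
\A_{s+1}^h=S/\langle g_s\rangle,\qquad \A_s^h=S/\langle x_sg_s\rangle,\qquad \A_{r_s}^{h^{(s)}}\cong S/\langle x_s\rangle,
\]
where the isomorphism is induced by $\varphi$. Multiplication by $x_s$ is a well-defined map $S/\langle g_s\rangle\to S/\langle x_sg_s\rangle$. Its image is $\langle x_s\rangle/\langle x_sg_s\rangle$, which is the kernel of the projection onto $S/\langle x_s\rangle$.
\end{proof}

\begin{example}
Take $h=(2,3,3)$ and $s=2$, so that $r_2=1$ and $h^{(2)}=(1,2)$. The relations of $S$ are $g_1=x_1-x_2$ and $f_3=x_1+x_2+x_3$, and $\varphi$ sends them to $f'_1=y_1$ and $f'_2=y_1+y_2$. In $S\cong\Q[x_2]$ we have $g_2=6x_2$ and $f_2=6x_2^2$. The three rings are $\Q[x_2]/\langle x_2\rangle$, $\Q[x_2]/\langle x_2^2\rangle$, and $\Q[x_2]/\langle x_2\rangle$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of main theorem, part 2: the dimension count}
\label{section: count}
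%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to prove the dimension formula and the injectivity of $\times x_s$. We prove them together.

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
We show that $\dim\A_s^h=D_s^h$ for all $n\geq 0$, all $h$, and $1\leq s\leq n+1$, by induction on $n$ and, for fixed $h$, by decreasing induction on $s$. If $n=0$, the ring is $\Q$ and both sides are $1$. If $n\geq 1$ and $s=n+1$, both sides are $0$ by \eqref{eq: zero ring}, since $h(n)=n$.

Let $1\leq s\leq n$. Put $d:=h(s)-s$, and let $E$ be the product in \eqref{eq: def D} with the factor $j=s$ omitted. By \eqref{eq: def D} and \eqref{eq: def hs},
\[
D_{s+1}^h=dE,\qquad D_s^h=(d+1)E,\qquad D_{r_s}^{h^{(s)}}=E.
\]
Thus $\dim\A_{s+1}^h=dE$ and $\dim\A_{r_s}^{h^{(s)}}=E$ by induction. Let $K$ be the kernel of $\times x_s:\A_{s+1}^h\to\A_s^h$. Lemma~\ref{lemma: lower bound} and Proposition~\ref{prop: right exact} give
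\[
(d+1)E\ \leq\ \dim\A_s^h\ =\ (dE-\dim K)+E.
\]
Hence $K=0$ and $\dim\A_s^h=D_s^h$. This completes the induction and proves that \eqref{eq: exact} is exact for every $s\in[n]$.

The filtration and its quotients are read off from \eqref{eq: exact} for $s=1,\ldots,p$, since $\varphi$ is a homomorphism of graded rings. Finally, $\A_{p+1}^h=0$ by \eqref{eq: zero ring}, so the case $s=p$ gives $\A_p^h\cong\A_{r_p}^{h^{(p)}}$.
\end{proof}

\begin{remark}
The ground field entered only in \eqref{eq: zero ring}, where the integers $1,\ldots,n$ must be nonzero. The statements about the rings $\A_s^h$ therefore hold, with the same proof, over any field whose characteristic is $0$ or greater than $n$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The monomial basis and the Poincar\'e polynomial}
\label{section: basis}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We close with two applications from \cite[Theorem~7.1 and Corollary~6.1]{HHMPT}. They follow from the filtration as in that paper, and so they too are now independent of the theory of regular sequences.

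\begin{corollary}
Let $n\geq 1$ and $1\leq s\leq n+1$, and let $d_1,\ldots,d_n$ be the degrees of the relations in \eqref{eq: def A}, in order. Then
\[
M_s^h:=\{x_1^{i_1}\cdots x_n^{i_n}\mid 0\leq i_j<d_j \text{ for all } j\}
\]
descends to a basis of $\A_s^h$. Moreover,
\[
\prod_{j=1}^n(1+t+\cdots+t^{h(j)-j})=F(\A_1^h,t)=\sum_{s=1}^{\p(h)}t^{s-1}F\bigl(\A_{r_s}^{h^{(s)}},t\bigr).
\]
\end{corollary}

\begin{proof}
For $s\leq n$, the monomials in $M_s^h$ divisible by $x_s$ form the set $x_sM_{s+1}^h$, and $\varphi$ maps the others bijectively onto $M_{r_s}^{h^{(s)}}$. The first claim therefore follows from \eqref{eq: exact} by the induction of Section~\ref{section: count}. In the two base cases the set is $\{1\}$ (for $n=0$) or empty (for $n\geq 1$ and $s=n+1$). Counting $M_1^h$ by degree gives the product formula. The sum formula follows from the filtration, since each map $\times x_s$ raises degrees by one.
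\end{proof}

By Theorem~\ref{theorem: cohomology}, $F(\A_1^h,t^2)$ is the Poincar\'e polynomial of $\Hess(\mathsf{N},h)$. The product formula for it is due to Sommers and Tymoczko \cite{ST}.

\begin{remark}
It is standard that $n$ homogeneous polynomials of positive degree in $\R$ form a regular sequence if the quotient by them is finite-dimensional. So Theorem~\ref{theorem: main} implies that $g_1,\ldots,g_{s-1},f_s,\ldots,f_n$ is a regular sequence for $1\leq s\leq\p(h)$. The case $s=1$ is \cite[Lemma~6.8]{AHHM}, from which the original proof starts.
\end{remark}

\end{document}
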